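\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Mat}{\M_{m\times n}(\R)}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\EMassl}{\underline{\mathrm{EMass}}}
\newcommand{\EMassu}{\overline{\mathrm{EMass}}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bfe}{\mathbf{e}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
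\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Singular affine forms: a short proof]{A short proof of the dimension bounds for singular affine forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Aggarwal's upper bounds for the dimension of weighted singular-on-average and $\omega$-singular affine forms on products of self-similar sets. One supermartingale estimate gives the bounds both for a fixed matrix and for a fixed shift. The argument includes the case of zero shift, due to Aggarwal and Ghosh, and it makes the constants explicit for matrices of every size.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $m,n\ge1$ and $d=m+n$. Choose weights $a_1\ge\dots\ge a_m>0$ and $b_1\ge\dots\ge b_n>0$ with $\sum_i a_i=\sum_j b_j=1$, and write $\|x\|_a=\max_i|x_i|^{1/a_i}$ on $\R^m$ and $\|x\|_b=\max_j|x_j|^{1/b_j}$ on $\R^n$. To a pair $(\theta,\xi)\in\Mat\times\R^m$ we attach the system
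\begin{equation}\label{eq:system}
\|\bp+\theta\bq+\xi\|_a\le\frac{\e}{T},\qquad \|\bq\|_b\le T,\qquad (\bp,\bq)\in\Z^m\times(\Z^n\setminus\{0\}).
\end{equation}
The pair lies in $\Sing(a,b)$ if, for each $\e>0$, the system is soluble for all large $T$. It lies in $\Sing(a,b,\omega)$ if, for each $\omega'<\omega$, the system with $\e=T^{-\omega'}$ is soluble for all large $T$. On any set of pairs, a subscript $\theta$ denotes the slice with the matrix fixed, and a superscript $\xi$ denotes the slice with the shift fixed.

For $\xi=0$ and equal weights, the dimension of the singular set was found by Cheung \cite{Cheung} and Cheung--Chevallier \cite{CC} for vectors. For matrices, the upper bound is due to Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM}, and the lower bound to Das, Fishman, Simmons and Urba\'nski \cite{DFSU}. Khalil \cite{Khalil} carried the method of \cite{KKLM} over to fractals, and Aggarwal and Ghosh \cite{AG} added weights. In response to questions in \cite{DFSU,KW}, Aggarwal \cite{Agg} then proved two theorems on affine forms, one for fixed $\theta$ and one for fixed $\xi$, by two separate arguments. The second argument rests on the main technical results of \cite{AG}.

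More is now known in some cases without fractals. For fixed $\theta$ and equal weights, Kim and Neckrasov \cite{KN} compute the Hausdorff dimension of the set of singular shifts. For $\xi=0$ and $n=1$, Mirzadeh \cite{Mir1} obtains the exact weighted dimensions by extending a counting argument of Yang and Zhu. He also shows in \cite{Mir2} that, for equal weights and $d\ge3$, Aggarwal's bound for $\Sing^\xi(a,b)$ is attained at nonintegral rational $\xi$. To our knowledge, the proofs in \cite{Agg,AG} remain the only ones that cover the two theorems in general.

We prove both theorems (Theorems~\ref{thm:matrix} and~\ref{thm:shift} below) without using any result of \cite{Agg}, \cite{AG} or \cite{KKLM}. Apart from linear algebra, we quote only the textbook facts on dimension and self-similar measures in Section~\ref{sec:not1}. The proof also makes all the constants explicit. For instance, it gives the following bound, which \cite{Agg,AG} obtain when $m=1$ or $n=1$.

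\begin{cor}\label{cor:cantor}
Let $\mathcal C$ be the middle-thirds Cantor set. For all $m,n\ge1$ and $\xi\in\R^m$,
\[
\dim_P\big(\Sing^\xi(a,b)\cap\M_{m\times n}(\mathcal C)\big)\le\frac{\log2}{\log3}\left(mn-\frac{\min\{ma_m,nb_n\}}{a_1+b_1}\right).
\]
\end{cor}

\subsection{Key Ideas of the Paper}
For fixed $\xi$ we keep the strategy of \cite{EMM,KKLM}, which is to find a height function that contracts on average. Three things make the proof short.

\emph{One column at a time.} Contraction comes from negative moments in exterior powers. In \cite[Prop.~3.1, Lemmas~4.1, 4.4, 4.5]{AG}, an induction gives some positive exponent, and three special cases are then computed separately. We observe that $(\bp,\bq)\mapsto\bp+\theta\bq$ is a composition of $n$ independent projections of corank one, one for each column of $\theta$. For a single projection the estimate is linear in the random entries, and composing the projections costs nothing in the exponent. This treats every case at once (Lemma~\ref{lem:moment}). For Lebesgue measure the exponents are those found in \cite{KKLM} by a Gaussian computation.

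\emph{One height function.} In \cite{Agg} the height is a weighted sum whose coefficients are chosen anew for each time step, so as to solve a system of integral inequalities. We use one maximum, independent of the time step, in which the points of the affine lattice have a slightly smaller exponent than the vectors of the underlying lattice. A pointwise inequality then replaces the system (Lemma~\ref{lem:height}). The use of a maximum with at most one competitor in each rank goes back to Benoist and Quint \cite{BQ}. The concave perturbation of the exponents is taken from \cite{Agg}. So is the idea of including the shortest affine vector, which is credited there to Shi \cite{Shi}.

\emph{One covering argument.} A supermartingale and Markov's inequality (Proposition~\ref{prop:drift}) replace both the covering construction of \cite[\S4]{Agg} and the iteration behind \cite[Thm.~6.5]{AG}. Such arguments are standard for Markov chains with a drift condition; see \cite{KM,Ath}. For fixed $\theta$ the only other input is Aggarwal's observation that two nearby translates of a well-separated lattice can both have a very short vector only if they are very close.

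\subsection{Structure of the Paper}
The theorems are stated in Section~\ref{sec:main}. Sections~\ref{sec:not1} and~\ref{sec:general} contain the covering argument, and Section~\ref{sec:final1} applies it to a fixed matrix. Sections~\ref{sec:not2} and~\ref{sec:height} construct the height function, and Section~\ref{sec:final2} treats a fixed shift.

\section{Main Results}\label{sec:main}

\subsection{Homogeneous Spaces}
An \emph{affine lattice} is a translate $y$ of a unimodular lattice $\pi(y)\subset\R^d$. We allow $y=\pi(y)$. The group $G=\SL_d(\R)$ acts on affine lattices. Let $\lambda_0(y)$ be the least Euclidean norm of a nonzero point of $y$. Put
\[
g_t=\mathrm{diag}(e^{a_1t},\dots,e^{a_mt},e^{-b_1t},\dots,e^{-b_nt}),\qquad
u(\theta)=\begin{pmatrix}I_m&\theta\\0&I_n\end{pmatrix},
\]
and $y_{\theta,\xi}=u(\theta)\Z^d+(\xi,0)$. Note that $y_{\theta,\xi}=u(\theta-\theta')y_{\theta',\xi}$.

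\subsection{Dani's correspondence}
We need the following standard computation, in which
\[
\kappa(\omega)=\frac{a_mb_n\omega}{a_m+b_n+a_m\omega}.
\]

\begin{lem}\label{lem:dani}
If $(\theta,\xi)\in\Sing(a,b)$, then $\lambda_0(g_ty_{\theta,\xi})\to0$ as $t\to\infty$. If $(\theta,\xi)\in\Sing(a,b,\omega)$ with $\omega>0$, and $\kappa'<\kappa(\omega)$, then $\lambda_0(g_ty_{\theta,\xi})\le e^{-\kappa't}$ for all large $t$.
\end{lem}

\begin{proof}
Let $(\bp,\bq)$ solve \eqref{eq:system} with $\e\le1$, and let $e^t=T\e^{-a_m/(a_m+b_n)}$. The coordinates of the nonzero point $g_t(\bp+\theta\bq+\xi,\bq)$ are bounded by $(e^t\e/T)^{a_i}$ and $(Te^{-t})^{b_j}$, hence by $\e^{a_mb_n/(a_m+b_n)}$. Fixing $\e$ gives the first claim. For $\e=T^{-\omega'}$ the bound equals $e^{-\kappa(\omega')t}$, and taking $\omega'$ close to $\omega$ gives the second.
\end{proof}

\subsection{Singularity on average}
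For an affine lattice $y$, let
\[
\underline E(y)=\lim_{\e\to0}\liminf_{T\to\infty}\frac1T\,\mathrm{Leb}\{t\in[0,T]:\lambda_0(g_ty)\le\e\},
\]
and define $\overline E(y)$ in the same way with $\limsup$. Neither depends on the choice of norm. Set
\[
\Div(a,b,q)=\{(\theta,\xi):\underline E(y_{\theta,\xi})\ge q\},
\]
and $\EMassl(\theta)=\underline E(y_{\theta,0})$, $\EMassu(\theta)=\overline E(y_{\theta,0})$. By Lemma~\ref{lem:dani}, $\Sing(a,b)\subset\Div(a,b,1)$.

\begin{rem}
The definition of $\Div$ printed in \cite{Agg} also counts the zero vector as short. This matters only when $\xi\in\Z^m$, so it changes $\Div_\theta$ by a countable set. For fixed $\xi\in\Z^m$ it would put every matrix in $\Div^\xi$. The set meant in \cite{Agg} in that case is the homogeneous one of \cite{AG}, which is the set defined here.
\end{rem}

\subsection{Dimension bounds for fixed matrix \texorpdfstring{$\theta$}{theta}}
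By a \emph{self-similar set} we always mean the limit set of finitely many contracting similarities of a Euclidean space that have a common ratio and satisfy the open set condition.

\begin{thm}[{\cite[\S2.4]{Agg}}]\label{thm:matrix}
Write $\R^m=\R^{r_1}\times\dots\times\R^{r_l}$, and assume that the weights $a_j$ take a single value $\alpha_i$ on the $i$-th block. Let $\Kcal=\Kcal_1\times\dots\times\Kcal_l$, where $\Kcal_i\subset\R^{r_i}$ is self-similar of dimension $s_i\ge0$. For all $\theta\in\Mat$ and $0<q\le1$,
\begin{align*}
\dim_H(\Div_\theta(a,b,q)\cap\Kcal)&\le\min_{1\le j\le l}\frac1{\alpha_j}\sum_{i=1}^ls_i\big(\max\{\alpha_i,\alpha_j\}-\alpha_iq+\alpha_i\EMassl(\theta)\big),\\
\dim_P(\Div_\theta(a,b,q)\cap\Kcal)&\le\min_{1\le j\le l}\frac1{\alpha_j}\sum_{i=1}^ls_i\big(\max\{\alpha_i,\alpha_j\}-\alpha_iq+\alpha_i\EMassu(\theta)\big).
\end{align*}
\end{thm}

\subsection{Dimension bounds for fixed shift \texorpdfstring{$\xi$}{xi}}

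\begin{thm}\label{thm:shift}
Let $\Kcal=\{\theta\in\Mat:\theta_{ij}\in\Kcal_{ij}\text{ for all }i,j\}$, where $\Kcal_{ij}\subset\R$ is self-similar of dimension $s_{ij}>0$. Let $s_{\min}=\min_{i,j}s_{ij}$. For $1\le l\le d-1$ put
\[
w_l=\begin{cases}a_{m-l+1}+\dots+a_m,&l\le m,\\ b_{l-m+1}+\dots+b_n,&l\ge m,\end{cases}
\qquad
\eta_l=\begin{cases}\frac ml\,s_{\min},&l\le m,\\[2pt] \frac n{d-l}\,s_{\min},&l\ge m,\end{cases}
\]
and let $\eta=\min_l\eta_lw_l$. For all $\xi\in\R^m$, $0<q\le1$ and $\omega>0$,
\begin{align}
\dim_P(\Div^\xi(a,b,q)\cap\Kcal)&\le\dim_P\Kcal-\frac{q\eta}{a_1+b_1},\label{eq:div}\\
\dim_P(\Sing^\xi(a,b,\omega)\cap\Kcal)&\le\dim_P\Kcal-\frac{\eta+\eta_1\kappa(\omega)}{a_1+b_1}.\label{eq:sing}
\end{align}
\end{thm}

\begin{rem}
The theorem in \cite[\S2.5]{Agg} asserts these bounds for some positive $\eta_l$ depending only on $\Kcal$. It gives the above values in three cases: $\Kcal=\M_{m\times n}([0,1])$, $n=1$, and $m=1$.

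For $m=1$, the minimum printed there involves only $\Kcal_{11}$. This is a misprint for $\min_j\dim_H\Kcal_{1j}$, which is the value in \cite{AG}. Indeed, take $b=(\frac12,\frac12)$, $\xi=-\frac13$ and $\Kcal=[0,1]\times\mathcal C$. Then $\Sing^\xi(a,b)$ contains $[0,1]\times\{\frac13\}$, whereas the printed bound would be $1+\frac{\log2}{\log3}-\frac23<1$.
\end{rem}

\section{Notation I}\label{sec:not1}

Constants implied by $\ll$, $\gg$ and $\asymp$ may depend on the weights, on the self-similar sets, and on the parameter $\delta$ of Section~\ref{sec:height}. Any other dependence is shown by a subscript. In particular, they do not depend on the time step $\tau$ introduced next.

\subsection{Discrete time}
Given $\tau>0$, let
\[
E_N(y,\e)=\frac1N\#\{0\le k<N:\lambda_0(g_{k\tau}y)\le\e\}.
\]
The map $g_t$ changes lengths by a factor of at most $e^{|t|}$. So the proportion of $t\in[0,N\tau]$ with $\lambda_0(g_ty)\le\e$ lies between $E_N(y,e^{-\tau}\e)$ and $E_N(y,e^\tau\e)$. Hence, for every $\tau$,
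\begin{equation}\label{eq:discrete}
\liminf_{N\to\infty}E_N(y,\e)\downarrow\underline E(y),\qquad
\limsup_{N\to\infty}E_N(y,\e)\downarrow\overline E(y)\qquad\text{as }\e\downarrow0.
\end{equation}

\subsection{Hausdorff and Packing Dimensions}\label{sub:dim}
We use the following facts from \cite[Ch.~2--3]{Falconer}. Both $\dim_H$ and $\dim_P$ are countably stable, and $\dim_H\le\dim_P$. For a nonempty bounded set, $\dim_H$ is at most the lower box dimension and $\dim_P$ is at most the upper box dimension. Box dimensions can be computed along any geometric sequence of scales.

\subsection{Iterated Function Systems}\label{sub:ifs}
Let $\Kcal=\prod_i\Kcal_i$ be a finite product of self-similar sets, where $\Kcal_i$ is defined by $p_i$ maps $\phi_{i,e}$ of ratio $c_i$. A sequence of digits $e_1,e_2,\dots$ codes the point $\lim_k\phi_{i,e_1}\circ\dots\circ\phi_{i,e_k}(0)$ of $\Kcal_i$. Let $\Omega$ be the space of codes, with one sequence for each $i$, and let $x=(x_i):\Omega\to\Kcal$ be the coding map, which is onto. Let $\PP$ be the measure on $\Omega$ under which all digits are independent and uniform.

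By Hutchinson's theorem \cite[\S5]{Hut} (see also \cite[Thm.~9.3]{Falconer} and its proof), $s_i=\dim_H\Kcal_i$ satisfies $p_ic_i^{s_i}=1$, and
\[
\PP(\|x_i-\zeta\|\le\e)\ll\e^{s_i}\qquad\text{for all }\zeta\text{ and all }\e>0.
\]
In particular $\dim_P\Kcal\ge\sum_is_i$, by the mass distribution principle \cite[\S4.1]{Falconer}.

Suppose we are given \emph{speeds} $\chi_i>0$, and write $D_tx=(e^{\chi_it}x_i)_i$. For $t\ge0$, a \emph{$t$-cell} is a subset of $\Omega$ obtained by prescribing, for each $i$, the first $\lceil\chi_it/\log(1/c_i)\rceil$ digits of the $i$-th sequence. The $t$-cells form a finite partition of $\Omega$ that becomes finer as $t$ grows. Each $t$-cell $R$ satisfies
\begin{equation}\label{eq:mass}
\PP(R)\gg e^{-t\sum_is_i\chi_i}.
\end{equation}
Fix $x'\in x(R)$ and put $z=D_t(x-x')$. Conditionally on $R$, the components $z_i$ are independent. The conditional law of $z_i$ is the image of the unconditional law of $x_i$ under a similarity with ratio in $[c_i,1]$. Thus, conditionally on $R$,
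\begin{equation}\label{eq:cell}
\|z_i\|\ll1,\qquad \PP(\|z_i-\zeta\|\le\e)\ll\e^{s_i}\quad\text{for all }\zeta\text{ and all }\e>0.
\end{equation}
The first bound holds at every point of $R$.

\section{Dimension Bound in Generalized Setup}\label{sec:general}

Keep the notation of \S\ref{sub:ifs}. Fix $\tau>0$ and $t_0\ge0$, and let $t_k=t_0+k\tau$.

\begin{prop}\label{prop:drift}
Let $\rho>0$. For $k\ge0$, let $X_k:\Omega\to[0,\infty)$ be constant on $t_k$-cells, and assume that
\begin{equation}\label{eq:drift}
\EE[X_{k+1}\mid R]\le\rho X_k(R)+1\qquad\text{for every $t_k$-cell }R.
\end{equation}
Put
\[
S_N=\#\{0\le k<N:\rho X_k\ge1\},\qquad W_N=(1+X_N)\rho^{-S_N}.
\]
Let $(h_N)$ be a bounded real sequence. Let $Z\subset\Kcal$ be a nonempty set, each point of which has a code at which $W_N\ge e^{N\tau h_N}$ for all large $N$. Then, for every $\chi>0$,
\[
\dim_HZ\le\frac{\Delta-\limsup_Nh_N}{\chi},\qquad\dim_PZ\le\frac{\Delta-\liminf_Nh_N}{\chi},
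\]
where $\Delta=\sum_is_i\max\{\chi_i,\chi\}+\tau^{-1}\log3$.
\end{prop}

\begin{proof}
On a $t_N$-cell $R$ the function $S_{N+1}$ is constant, so
\[
\EE[W_{N+1}\mid R]\le(2+\rho X_N)\rho^{-S_{N+1}}.
\]
If $\rho X_N<1$, then $S_{N+1}=S_N$ and $2+\rho X_N\le3$. Otherwise $S_{N+1}=S_N+1$ and $2+\rho X_N\le3\rho X_N$. In both cases the right side is at most $3W_N$. So $3^{-N}W_N$ is a supermartingale, and by Markov's inequality the event $A_N=\{W_N\ge e^{N\tau h_N}\}$ satisfies
\[
\PP(A_N)\le3^Ne^{-N\tau h_N}\,\EE W_0.
\]

This event is a union of $t_N$-cells. It is therefore a disjoint union of the smaller $t_N$-cells that belong to the speeds $\max\{\chi_i,\chi\}$. Apply \eqref{eq:mass} and \eqref{eq:cell} to these smaller cells. We find that $x(A_N)$ is covered by at most $C'e^{N\tau(\Delta-h_N)}$ sets of diameter at most $C'e^{-N\tau\chi}$, with $C'$ independent of $N$. The same cover serves for $Z_M=\bigcap_{N\ge M}x(A_N)$ whenever $N\ge M$. Since $Z\subset\bigcup_MZ_M$, the result follows from \S\ref{sub:dim}.
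\end{proof}

\section{Final Proof I}\label{sec:final1}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Use the speeds $\chi_i=\alpha_i\in[a_m,1]$, so that
\[
g_ty_{\theta,\xi}=g_ty_{\theta,0}+(D_t\xi,0).
\]
Let $Z=\Div_\theta(a,b,q)\cap\Kcal$ and $\sigma=\sum_is_i\alpha_i$. The asserted bounds are nonnegative, and $\Kcal$ is a point if $\sigma=0$. So we may assume that $Z\ne\emptyset$ and $\sigma>0$.

Choose $\tau$ large, then $\e>0$, and then $t_0\ge\tau$ large in terms of $\tau$ and $\e$. Call $\xi$ a \emph{$k$-hit} if
\[
\lambda_0(g_{k\tau}y_{\theta,\xi})\le e^{-t_0}\qquad\text{and}\qquad\lambda_0(g_{k\tau}y_{\theta,0})>\e.
\]
Let $H_k$ be the union of the $t_k$-cells whose image contains a $k$-hit.

Let $k\ge1$, let $R$ be a $t_{k-1}$-cell, and suppose that $\xi,\xi'\in x(R)$ are $k$-hits, with short vectors $v,v'$. The vector $v-v'-(D_{k\tau}(\xi-\xi'),0)$ lies in the lattice $g_{k\tau}y_{\theta,0}$. By \eqref{eq:cell} its length is $\ll e^{-t_0}+e^{-a_m(t_0-\tau)}$, and so is less than $\e$ by the choice of $t_0$. Hence this vector is zero, and
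\[
\|D_{t_k}(\xi-\xi')\|\le e^{t_0}\|v-v'\|\le2.
\]
Now keep $\xi'$ fixed. By \eqref{eq:cell} for $t_k$-cells, $\|D_{t_k}(x-\xi')\|\ll1$ on $H_k\cap R$. In other words, $z=D_{t_{k-1}}(x-\xi')$ satisfies $\|z_i\|\ll e^{-\alpha_i\tau}$ on that set, for all $i$. By \eqref{eq:cell} and independence,
\[
\PP(H_k\mid R)\le\rho:=Ce^{-\sigma\tau},
\]
with $C$ independent of $\tau$, $\e$, $t_0$, $k$ and $R$. This is also true, trivially, if $x(R)$ contains no $k$-hit. Since $\tau$ is large, $\rho<1$.

Thus $X_k=\rho^{-1}\mathbf 1_{H_k}$ satisfies \eqref{eq:drift}. At any code of a point $\xi\in Z$, \eqref{eq:discrete} gives
\[
\frac{S_N}N\ge E_N(y_{\theta,\xi},e^{-t_0})-E_N(y_{\theta,0},\e)\ge q-\e-E_N(y_{\theta,0},\e)
\]
for all large $N$. So Proposition~\ref{prop:drift} applies with
\[
h_N=(\sigma-\tau^{-1}\log C)\big(q-\e-E_N(y_{\theta,0},\e)\big).
\]
Let $\e\to0$, using \eqref{eq:discrete}, and then let $\tau\to\infty$. We get
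\[
\dim_HZ\le\frac1\chi\Big(\sum_is_i\max\{\alpha_i,\chi\}-\sigma q+\sigma\,\EMassl(\theta)\Big),
\]
and the same bound for $\dim_PZ$ with $\EMassu(\theta)$. Take $\chi=\alpha_j$.
\end{proof}

\section{Notation II}\label{sec:not2}

From now on $\Kcal$, $s_{ij}$, $w_l$ and $\eta_l$ are as in Theorem~\ref{thm:shift}.

\subsection{Representation Theory}
Give $V_l=\bigwedge^l\R^d$ the Euclidean norm for which the standard monomials $\bfe_I$, $\#I=l$, are orthonormal. We write $v_I$ for the coordinates of $v$. The Hodge star is the isometry $\star:V_l\to V_{d-l}$ defined by $v\wedge v'=\langle\star v,v'\rangle\,\bfe_1\wedge\dots\wedge\bfe_d$. For $h\in G$ we have $hv\wedge v'=v\wedge h^{-1}v'$, and so
\begin{equation}\label{eq:star}
\star(hv)=(h^{-1})^{\top}(\star v).
\end{equation}

\subsection{Covolume of Lattice}
For a subgroup $L$ of a lattice $\Lambda$, let $v_L$ be the wedge product of a basis of $L$, which is defined up to sign. Put $\|L\|=\|v_L\|$ and $\|\{0\}\|=1$. The subgroup is \emph{primitive} if $L=\Lambda\cap\mathrm{span}_\R L$. For primitive $L,L'$ one has the well-known inequality \cite[Lem.~5.6]{EMM}
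\begin{equation}\label{eq:covol}
\|L\cap L'\|\,\|L+L'\|\le\|L\|\,\|L'\|.
\end{equation}
To see this, extend a basis of $L\cap L'$ to bases of $L$ and of $L'$. With $v=v_{L\cap L'}$, this gives $v_L=v\wedge v_1$, $v_{L'}=v\wedge v_2$ and $v_{L+L'}=v\wedge v_1\wedge v_2$. These products do not change if the added basis vectors are projected onto $(L\cap L')^\perp$. After this projection, \eqref{eq:covol} is Hadamard's inequality $\|v_1\wedge v_2\|\le\|v_1\|\|v_2\|$ for decomposable $v_1,v_2$.

\section{Height Function}\label{sec:height}

We first show that a single vector expands on average.

\begin{lem}\label{lem:moment}
Let $z$ be a random $m\times n$ matrix whose entries are independent and satisfy \eqref{eq:cell} with exponents $s_{ij}$. Let $1\le l\le d-1$ and $0<\gamma<\eta_l$. Then, for all $t\ge0$ and all unit vectors $v\in V_l$,
\[
\EE\|g_tu(z)v\|^{-\gamma}\ll_\gamma e^{-\gamma w_lt}.
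\]
\end{lem}

\begin{proof}
After the two blocks of coordinates are swapped, the inverse transpose of $g_tu(z)$ has the same form as $g_tu(z)$, with $(n,m,b,a,-z^\top)$ in place of $(m,n,a,b,z)$. The constants of index $d-l$ for the new data are $w_l$ and $\eta_l$. By \eqref{eq:star}, we may therefore assume that $l\le m$.

Let $z^{(j)}\in\R^m$ be the $j$-th column of $z$. Let $T_j:\R^{m+j}\to\R^{m+j-1}$ be the linear map that fixes $\R^{m+j-1}$ and sends $\bfe_{m+j}$ to $z^{(j)}$. Then $T_1\cdots T_n$ is $u(z)$ followed by the orthogonal projection onto $\R^m$. That projection commutes with $g_t$, and the least eigenvalue of $g_t$ on $\bigwedge^l\R^m$ is $e^{w_lt}$. Hence
\[
\|g_tu(z)v\|\ge e^{w_lt}\|T_1\cdots T_nv\|.
\]
The maps $T_j$ are independent, so we can integrate over $T_1,\dots,T_n$ in turn. By homogeneity, it is enough to prove that
\begin{equation}\label{eq:column}
\EE\|T_jv\|^{-\gamma}\ll_\gamma1\qquad\text{for every unit vector }v\in\textstyle\bigwedge^l\R^{m+j}.
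\end{equation}

Write $v=v'+\bfe_{m+j}\wedge v''$, where $v'$ and $v''$ do not involve $\bfe_{m+j}$. Then $T_jv=v'+z^{(j)}\wedge v''$. Since $z$ is bounded,
\[
1\le\|v'\|+\|v''\|\le\|T_jv\|+C\|v''\|
\]
for a constant $C$. If $C\|v''\|\le\frac12$, then $\|T_jv\|\ge\frac12$ and \eqref{eq:column} holds.

Otherwise $|v''_J|\gg1$ for some set $J$ of $l-1$ indices. Condition on the entries $z_{ij}$ with $i\in J$, $i\le m$. For each $i\in\{1,\dots,m\}\setminus J$ we then have
\[
(T_jv)_{J\cup\{i\}}=\pm v''_J\,z_{ij}+\text{constant}.
\]
There are at least $m-l+1\ge m/l$ such indices $i$, and the corresponding entries are independent. So \eqref{eq:cell} gives
\[
\PP(\|T_jv\|\le\e)\ll\e^{s_{\min}m/l}=\e^{\eta_l}\qquad(0<\e\le1).
\]
As $\gamma<\eta_l$, this proves \eqref{eq:column}.
\end{proof}

We now define the height. Fix $\delta>0$ and put
\[
\beta_l=\frac1{s_{\min}}\min\Big\{\frac lm,\frac{d-l}n\Big\}+\delta\,l(d-l)\quad(0\le l\le d),\qquad\beta_\aff=\beta_1+\delta.
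\]
The sequence $\beta_0,\dots,\beta_d$ is strictly concave, and $\beta_0=\beta_d=0$. Let $\Tcal=\{1,\dots,d-1,\aff\}$, and set $V_\aff=V_1$, $w_\aff=w_1$ and $\eta_\aff=\eta_1$. For each $l\in\Tcal$ we have $1/\beta_l<\eta_l$, and $1/\beta_l\to\eta_l$ as $\delta\to0$.

For an affine lattice $y$, let $P_\aff(y)=y\setminus\{0\}$. For $1\le l\le d-1$, let $P_l(y)$ be the set of vectors $\pm v_L$ with $L\subset\pi(y)$ primitive of rank $l$. For every $l\in\Tcal$, the set $P_l(y)\subset V_l$ is closed, discrete and avoids $0$, and $P_l(hy)=hP_l(y)$ for $h\in G$. Define
\[
f(y)=\max_{l\in\Tcal}\ \max_{v\in P_l(y)}\|v\|^{-1/\beta_l}\in(0,\infty).
\]
Directly from the definition,
\begin{equation}\label{eq:basic}
f(y)\ge\lambda_0(y)^{-1/\beta_\aff},\qquad f(hy)\asymp_Qf(y)\quad\text{for $h$ in a compact set }Q\subset G.
\end{equation}

\begin{lem}\label{lem:height}
For every compact $Q\subset G$ there is $B>0$ with the following property. For each affine lattice $y$ there are unit vectors $v_l\in V_l$, $l\in\Tcal$, such that
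\[
f(hy)\le B+f(y)\sum_{l\in\Tcal}\|hv_l\|^{-1/\beta_l}\qquad\text{for all }h\in Q.
\]
\end{lem}

\begin{proof}
Put $H=f(y)$. Every subgroup $L\subset\pi(y)$ of rank $r$ satisfies $\|L\|\ge H^{-\beta_r}$. This includes $r=0$ and $r=d$, because $\pi(y)$ is unimodular. For each $l\in\Tcal$ choose a shortest element $v_l'$ of $P_l(y)$, and let $v_l=v'_l/\|v'_l\|$.

Given $h\in Q$, choose $l\in\Tcal$ and $v\in P_l(y)$ with $f(hy)=\|hv\|^{-1/\beta_l}$. If $v=\pm v'_l$, then $f(hy)\le H\|hv_l\|^{-1/\beta_l}$, as required. Suppose that $v\ne\pm v'_l$. By \eqref{eq:basic},
\[
\|v'_l\|\le\|v\|\ll_Q\|hv\|=f(hy)^{-\beta_l}\ll_QH^{-\beta_l}.
\]
If $l=\aff$, then $v-v'_l$ is a nonzero vector of $\pi(y)$, so
\[
H^{-\beta_1}\le\|v-v'_l\|\ll_QH^{-\beta_1-\delta}.
\]
If $l\ne\aff$, then $v$ and $v'_l$ come from distinct primitive subgroups of rank $l$. Their intersection and sum have ranks $l-j$ and $l+j$ for some $j\ge1$, so \eqref{eq:covol} gives
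\[
H^{-\beta_{l-j}-\beta_{l+j}}\le\|v\|\,\|v'_l\|\ll_QH^{-2\beta_l}.
\]
Since $\delta>0$ and $2\beta_l>\beta_{l-j}+\beta_{l+j}$, both cases force $H\ll_Q1$. Then $f(hy)\ll_Q1$ by \eqref{eq:basic}, and we take $B$ to be this bound.
\end{proof}

\section{Final Proof II}\label{sec:final2}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Let $s=\sum_{i,j}s_{ij}$, and recall that $s\le\dim_P\Kcal$. The asserted bounds are nonnegative, because $\eta+\eta_1\kappa(\omega)\le ms_{\min}(a_m+b_n)\le s(a_1+b_1)$. So we need only consider nonempty sets.

Use $t_0=0$ and the speeds $\chi_{ij}=a_i+b_j$, so that $g_tu(\theta)g_{-t}=u(D_t\theta)$. Fix $\delta>0$, put $\eta^{(\delta)}=\min_{l\in\Tcal}w_l/\beta_l$, and take $\tau$ large. Write $y_k(\theta)=g_{k\tau}y_{\theta,\xi}$. Let $F_k$ be the function on $\Omega$ whose value on a $k\tau$-cell $R$ is $\sup_{\theta\in x(R)}f(y_k(\theta))$.

Fix such a cell $R$ and a point $\theta'\in x(R)$, and put $z=D_{k\tau}(x-\theta')$. Then
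\[
y_k(x)=u(z)y_k(\theta'),\qquad y_{k+1}(x)=g_\tau u(z)y_k(\theta').
\]
Since $z$ is bounded on $R$, the first identity and \eqref{eq:basic} show that $F_k\asymp f(y_k(x))$, uniformly in $k$ and $\tau$. In the second identity, $g_\tau u(z)$ lies in a compact set that depends on $\tau$ but not on $k$ or $R$. Apply Lemma~\ref{lem:height} to $y_k(\theta')$, and integrate each term using Lemma~\ref{lem:moment} with $\gamma=1/\beta_l$. This gives
\[
\EE[F_{k+1}\mid R]\le\rho F_k(R)+B',\qquad\rho=Ce^{-\eta^{(\delta)}\tau}.
\]
Here $C$ and $B'>0$ are independent of $k$ and $R$, and $C$ is also independent of $\tau$. Since $\tau$ is large, $\rho<1$.

Thus $X_k=F_k/B'$ satisfies \eqref{eq:drift}. Let $\e=(\rho/B')^{\beta_\aff}$. By \eqref{eq:basic}, at any code of $\theta\in\Kcal$ we have
\[
X_N\ge\frac1{B'}\lambda_0(y_N(\theta))^{-1/\beta_\aff},\qquad S_N\ge N\,E_N(y_{\theta,\xi},\e).
\]
We apply Proposition~\ref{prop:drift} with $\chi=a_1+b_1$ and a constant sequence $h_N=h$. Its conclusion is then
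\[
\dim_PZ\le s-\frac{h-\tau^{-1}\log3}{a_1+b_1}.
\]

On $Z=\Div^\xi(a,b,q)\cap\Kcal$ we have $\liminf_NS_N/N\ge q$, by \eqref{eq:discrete}. So we may take any
\[
h<q\,(\eta^{(\delta)}-\tau^{-1}\log C).
\]
On $Z=\Sing^\xi(a,b,\omega)\cap\Kcal$, Lemma~\ref{lem:dani} gives $S_N/N\to1$ and $\liminf_N(N\tau)^{-1}\log X_N\ge\kappa(\omega)/\beta_\aff$. So we may take any
\[
h<\eta^{(\delta)}-\tau^{-1}\log C+\kappa(\omega)/\beta_\aff.
\]
Let $\tau\to\infty$ and then $\delta\to0$. Since $\eta^{(\delta)}\to\eta$ and $1/\beta_\aff\to\eta_1$, we obtain \eqref{eq:div} and \eqref{eq:sing}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cantor}]
For $l\le m$ we have $w_l\ge la_m$, with equality at $l=1$. For $l\ge m$ we have $w_l\ge(d-l)b_n$, with equality at $l=d-1$. Hence $\eta=s_{\min}\min\{ma_m,nb_n\}$. Now use $\Sing(a,b)\subset\Div(a,b,1)$ and \eqref{eq:div}, with $\Kcal_{ij}=\mathcal C$ for all $i,j$.
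\end{proof}

\end{document}
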